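\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\oW}{\overline{W}}
\newcommand{\se}{2^{\Oh(k)}\cdot n^{\Oh(1)}}
\newcommand{\CGC}{\textsc{CGC}}
\newcommand{\CGWC}{\textsc{CGWC}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim~#1.} {\it #2}}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{.93\textwidth}
\textsc{#1}\\[2pt]\emph{Input:} #2\\[2pt]\emph{Task:} #3\end{minipage}}\end{center}}

\title{Clustering to Given Connectivities\\ in Single-Exponential Time}
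\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In \textsc{Clustering to Given Connectivities} the goal is to delete at most $k$ edges of an $n$-vertex graph so that exactly $t$ components remain, with edge connectivities at least $\lambda_1,\ldots,\lambda_t$. Golovach and Thilikos showed that the problem is fixed parameter tractable, with a six-fold exponential dependence on $k$. We give a deterministic algorithm that runs in time $\se$. It allows edge weights and puts no restriction on $t$ or on the demands. A subexponential dependence on $k$ would give a subexponential algorithm for \textsc{3-SAT}. The case where all demands equal one yields a single-exponential algorithm for \textsc{$t$-Cut} parameterized by the cut size, for which the best known bound was $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

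A graph clustering problem asks to divide a graph into internally well connected parts with few edges between them. The number $k$ of these edges is the natural parameter. Edge connectivity is one of the standard measures of the quality of a part~\cite{HKLN14,BK17}. Golovach and Thilikos~\cite{GT18} introduced the following general problem, which prescribes both the number of parts and their connectivities.

\problem{Clustering to Given Connectivities (CGC)}
{An $n$-vertex graph $G$, positive integers $\Lambda=\langle\lambda_1,\ldots,\lambda_t\rangle$, called \emph{demands}, and an integer $k\geq0$.}
{Decide whether at most $k$ edges can be deleted from $G$ so that the result has exactly $t$ components, the $i$-th of which is $\lambda_i$-edge-connected.}

\noindent{\bf Parameterizations of clustering and cut problems.}
Using recursive understanding~\cite{CCHPP16}, Golovach and Thilikos solved \CGC{} and its weighted version in time
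\[2^{2^{2^{2^{2^{2^{\Oh(k)}}}}}}\cdot n^{\Oh(1)}.\]
They asked for a faster algorithm, even for bounded or equal demands, and for lower bounds. We are not aware of any later improvement.

When all demands equal one, \CGC{} is \textsc{$t$-Cut}, also called \textsc{$p$-Way Cut}. Kawarabayashi and Thorup~\cite{KT11} proved that \textsc{$t$-Cut} is fixed parameter tractable in $k$. Unbreakable tree decompositions~\cite{CLPPS19} led to the running times $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$~\cite{CKLPPSW21} and $k^{\Oh(t)}\cdot n^{\Oh(1)}$~\cite{LSS20}. Very recently Kumabe~\cite{Kum26} and, independently, Anand, Kipouridis and W\k{e}grzycki~\cite{AKW26} solved \textsc{Minimum Bisection} in single-exponential time. Kumabe leaves \textsc{$t$-Cut} open, pointing out that the direct dynamic program already has $2^{\Oh(k\log k)}$ states.

\medskip\noindent{\bf Our results.}
We solve the weighted version of \CGC{} deterministically in time $\se$ (Theorem~\ref{thm:general}), and hence also \textsc{$t$-Cut} (Corollary~\ref{cor:cut}). We complement this by a reduction from \textsc{3-SAT} in which $k$ is linear in the size of the formula (Theorem~\ref{thm:lower}). The exponent for \CGC{} is therefore optimal up to a constant factor if the Exponential Time Hypothesis (ETH) holds. As reported in~\cite{Kum26}, recent manuscripts claim to refute ETH, so we state this bound as an unconditional reduction.

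The algorithm computes small representative families of partial solutions for vertex sets with $\Oh(k)$ boundary edges. Three steps keep it single-exponential.

First, deleting $k$ edges can partition $\Oh(k)$ given terminals in only $2^{\Oh(k)}$ ways. This follows by applying, one part at a time, the use of important cuts with an auxiliary sink that appears in~\cite{Kum26,AKW26}.

Second, we do not store mimicking networks as states. We encode one side of a cluster that crosses a boundary in $s$ edges by a vector of dimension $2^{\Oh(s)}$. This follows the rank-based approach~\cite{BCKN15,FLPS16}; Edmonds' branching theorem was combined with representative families before in~\cite{AMPS17}. It is essential here that the dimension does not grow with the demand.

Third, in a set that cannot be split further, one cluster is dominant, and it must stay well connected when pieces are removed from it. We enclose these pieces in important cuts, as in~\cite{MR14,LM13}. We show that pieces can be chosen independently if they are far apart and their union is \emph{closed}, meaning that every proper superset has a larger boundary. We then count the closed unions. Counting by logarithms and M\"obius inversion is the main tool of~\cite{Kum26,AKW26} (see also~\cite{PR17}); our variant inverts over the lattice of closed sets.

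\paragraph{Paper organization.}
Section~\ref{sec:defs} fixes notation and introduces closed sets. Section~\ref{sec:connect} contains the algorithm for connected graphs. Section~\ref{sec:general} extends it to all graphs and gives the reduction from \textsc{3-SAT}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:defs}

We write $[t]=\{1,\ldots,t\}$. Auxiliary graphs may have parallel edges. Connectivity always means edge connectivity, and a one-vertex graph has connectivity $+\infty$. Let $G$ be a graph with vertex set $V$, and let $A,B\subseteq V$ be disjoint. Then $E(A)$ is the set of edges inside $A$, $E(A,B)$ is the set of edges between $A$ and $B$, and $e(A,B)=|E(A,B)|$. The sets are \emph{adjacent} if $e(A,B)>0$. We put $\delta(A)=E(A,V\setminus A)$ and $d(A)=|\delta(A)|$, with a subscript when the graph is not $G$. The open and closed neighborhoods are $N(A)$ and $N[A]$. The \emph{components of $A$} are the vertex sets of the components of $G[A]$.

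\paragraph{Edge weighted graphs.}
Weights are positive integers, and the connectivity $\lambda^w(G)$ of a weighted graph is the least weight of a cut. The notation $n^{\Oh(1)}$ hides a polynomial in the length of the input.

\problem{Clustering to Given Weighted Connectivities (CGWC)}
{A graph $G$ with edge weights $w$, demands $\Lambda=\langle\lambda_1,\ldots,\lambda_t\rangle$ from $\{1,2,\ldots\}\cup\{+\infty\}$, and an integer $k\geq 0$.}
{Decide whether there is $F\subseteq E(G)$ with $w(F)\leq k$ such that $G-F$ has exactly $t$ components $G_1,\ldots,G_t$ and $\lambda^w(G_i)\geq\lambda_i$ for all $i$.}

An \emph{$h$-class} is a maximal vertex set no two vertices of which are separated by a cut of weight less than $h$. The $h$-classes partition $V$. The following is immediate and is also used in~\cite{GT18}.

\begin{observation}\label{obs:class}
If $w(F)\leq k$, then the vertex set of every $(k+1)$-connected component of $G-F$ is a $(k+1)$-class of $G$.
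\end{observation}

\paragraph{Closed sets.}
Let $G$ be connected and $\Omega\subsetneq V$. A \emph{border function} on $\Omega$ is a submodular function $f\colon2^\Omega\to\mathbb Z$ such that $f(\emptyset)=0$, $f(A)>0$ for $A\neq\emptyset$, and $f(A\cup B)=f(A)+f(B)$ for disjoint nonadjacent $A$ and $B$. For example, $d$ is a border function. A set $Z\subseteq\Omega$ is \emph{$f$-closed in $\Omega$} if $f(Y)>f(Z)$ whenever $Z\subsetneq Y\subseteq\Omega$.

\begin{lemma}\label{lem:closed}
Let $f$ be a border function on $\Omega$.
\begin{itemize}
\item[(i)] Every $A\subseteq\Omega$ has a closed superset $\cl(A)$ that is contained in all its closed supersets. It minimizes $f$ over the supersets of $A$, and each of its components meets $A$.
\item[(ii)] Every union of components of a closed set is closed.
\item[(iii)] If $Z$ is closed in $\Omega$ and $\Omega'\subseteq\Omega$, then $Z\cap\Omega'$ is closed in $\Omega'$.
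\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Y$ be an inclusion-maximal minimizer of $f$ over the supersets of $A$. It is closed. Removing a component that avoids $A$ would decrease $f$. If $Z\supseteq A$ is closed, then $f(Y\cup Z)\leq f(Y)+f(Z)-f(Y\cap Z)\leq f(Z)$, so $Y\subseteq Z$.

(ii) Let $Z'$ be a union of components of a closed set $Z$. Then $\cl(Z')\subseteq Z$ and every component of $\cl(Z')$ meets $Z'$, so $\cl(Z')=Z'$.

(iii) If $Z\cap\Omega'\subsetneq Y\subseteq\Omega'$, then $f(Y)-f(Z\cap\Omega')\geq f(Y\cup Z)-f(Z)>0$.
\end{proof}

Let $\cC(\Omega)$ be the family of nonempty connected sets that are $d$-closed in $\Omega$. Closedness can be tested by minimum cut computations. If $v\in Z\in\cC(\Omega)$, then $\delta(Z)$ is an important $(v,V\setminus\Omega)$-cut in the sense of Marx~\cite{Marx06}. The standard bound on important cuts~\cite[Section~8.2]{Book} thus reads as follows.

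\begin{proposition}\label{prop:imp}
For $v\in\Omega$ and $j\geq0$, at most $4^j$ sets $Z\in\cC(\Omega)$ satisfy $v\in Z$ and $d(Z)\leq j$. They can be listed in time $4^j$ times a polynomial in the size of $G$.
\end{proposition}

Every $d$-closed $Z\subseteq\Omega$ has $d(Z)\leq d(\Omega)$, so $|\cC(\Omega)|\leq4^{d(\Omega)}|\Omega|$.

\section{\CGWC{} for connected input graphs}\label{sec:connect}

\begin{theorem}\label{thm:connect}
\CGWC{} on connected graphs can be solved deterministically in time $\se$.
\end{theorem}

Subsection~\ref{sec:aux} develops the tools, Subsection~\ref{sec:high} treats sets that cannot be split, and Subsection~\ref{sec:proof} assembles the algorithm. Throughout,
\[h=k+1\qquad\text{and}\qquad K=40h.\]

\subsection{Auxiliary results}\label{sec:aux}

\paragraph{Bounding the degrees.}
Let $(G_0,w,\Lambda,k)$ be an instance with $G_0$ connected. We may assume that $G_0$ has at least two vertices and that $t\leq k+1$. Construct an unweighted multigraph $G$ with vertex set $V$ as follows. Replace each vertex $v$ by a path that has one vertex for each edge incident with $v$, consecutive vertices being joined by $h$ parallel edges. Replace each edge $e$ by $\min\{w(e),h\}$ parallel edges between its two path vertices. Then $G$ is connected and has maximum degree at most $3h$.

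Put $\ell_i=\min\{\lambda_i,h\}$. If $\lambda_i\leq k$, let $L_i=V$. Otherwise let $L_i$ consist of the paths of the vertices whose $h$-class $Q$ in $G_0$ has $\lambda^w(G_0[Q])\geq\lambda_i$. A subgraph of $G$ \emph{satisfies demand $i$} if it is $\ell_i$-connected and its vertices lie in $L_i$. A \emph{solution} is a tuple $(F,C_1,\ldots,C_t)$ in which $F\subseteq E(G)$, $|F|\leq k$, the \emph{clusters} $C_i$ are the vertex sets of the components of $G-F$, and the component on $C_i$ satisfies demand $i$.

\begin{lemma}\label{lem:split}
$(G_0,w,\Lambda,k)$ is a yes-instance if and only if a solution exists.
\end{lemma}

\begin{proof}
Given a clustering of $G_0$, delete from $G$ the edges that correspond to edges between clusters. A cut of the $i$-th resulting component either splits a path or comes from a cut of the $i$-th cluster, so it has at least $\ell_i$ edges. The component lies in $L_i$ by Observation~\ref{obs:class}.

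Conversely, no solution separates a path. So a solution gives a partition of $V(G_0)$ with total weight at most $k$ between the parts, whose $i$-th part induces an $\ell_i$-connected graph. If $\lambda_i>k$, this part is an $h$-class, and its connectivity is at least $\lambda_i$ by the choice of $L_i$.
\end{proof}

From now on we work in $G$. Observation~\ref{obs:class}, applied to $G$, gives the following.

\begin{observation}\label{obs:list}
Let $|F|,|F'|\leq k$. If a component of $G-F$ satisfies demand $i$, then so does every $\ell_i$-connected component of $G-F'$ that shares a vertex with it.
\end{observation}

\paragraph{Partitions of terminals.}

\begin{lemma}\label{lem:part}
Given $S\subseteq V$, one can list in time $2^{\Oh(|S|+k)}\cdot n^{\Oh(1)}$ at most $16^{|S|+2k}$ partitions of $S$ that include the partition induced by the components of $G-F$, for every $F$ with $|F|\leq k$.
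\end{lemma}

\begin{proof}
Assume $S\neq\emptyset$ and order $S$. Obtain $G^+$ by joining a new vertex to every vertex of $S$. Let $D_1,\ldots,D_q$ be the components of $G-F$ that meet $S$, where $D_j$ contains the first vertex $v_j$ of $S$ outside $D_1\cup\dots\cup D_{j-1}$. Put $m_j=d_{G^+}(D_j)=d(D_j)+|D_j\cap S|$. Then $\sum_jm_j\leq|S|+2k$, so there are at most $2^{|S|+2k}$ choices for the sequence $(m_j)$.

The $d_{G^+}$-closure of $D_j$ in $V$ is connected, contains $v_j$, and has at most $m_j$ boundary edges in $G^+$. Hence it is one of at most $4^{m_j}$ sets, each containing at most $m_j$ vertices of $S$. Given the earlier parts and $m_j$, there are thus at most $8^{m_j}$ choices for $D_j\cap S$.
\end{proof}

\paragraph{Mimicking connectivities by vectors.}
We use three known results.

\begin{proposition}[Edmonds~\cite{Edm73}]\label{prop:edm}
Let $r$ be a vertex of a digraph. If at least $\ell$ arcs enter every nonempty vertex set that avoids $r$, then there are $\ell$ arc-disjoint spanning out-arborescences rooted at $r$.
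\end{proposition}

\begin{proposition}[Kratsch and Wahlstr\"om~\cite{KW20}]\label{prop:kw}
For every set $S$ of vertices of a graph there is a set of $\Oh(|S|^3)$ vertices that contains a minimum $(A,B)$-vertex cut for all $A,B\subseteq S$. Here cuts may intersect $A$ and $B$.
\end{proposition}

\begin{proposition}[Gurjar and Thierauf~\cite{GTh17}]\label{prop:gt}
Given $m$, one can compute in time $2^{(\log m)^{\Oh(1)}}$ a set $\mathcal H_m\subseteq\mathbb Z^m$ with the following property. For square rational matrices $A_1,\ldots,A_m$ of rank at most one, the polynomial $\det(\sum_jx_jA_j)$ is either identically zero or nonzero at some point of $\mathcal H_m$.
\end{proposition}

We need only the existence statement in Proposition~\ref{prop:kw}, so no randomness is involved.

An \emph{$s$-boundaried graph} is a multigraph $P$ with a sequence $p_1,\ldots,p_s$ of vertices, not necessarily distinct. For $s$-boundaried graphs $P$ and $Q$, let $P\oplus Q$ be their disjoint union together with the $s$ edges $p_jq_j$.

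\begin{lemma}\label{lem:vector}
Let $1\leq\ell\leq s$. Given an $s$-boundaried graph $P$, one can compute in time $2^{\Oh(s)}\cdot|P|^{\Oh(1)}$ an integer vector $\mathbf u_\ell(P)$, whose dimension is $2^{\Oh(s)}$ and depends only on $s$ and $\ell$, such that the following holds. If $P\oplus Q$ is $\ell$-connected, then there is a vector $\mathbf v$ such that $\langle\mathbf u_\ell(P),\mathbf v\rangle\neq0$, and $P'\oplus Q$ is $\ell$-connected for every $P'$ with $\langle\mathbf u_\ell(P'),\mathbf v\rangle\neq0$.
\end{lemma}

\begin{proof}
Call $P$ \emph{viable} if $d_P(A)+|\{j:p_j\in A\}|\geq\ell$ for every nonempty $A\subseteq V(P)$. This can be tested by minimum cuts. If $P\oplus Q$ is $\ell$-connected, then both $P$ and $Q$ are viable. We set $\mathbf u_\ell(P)=0$ if $P$ is not viable.

\smallskip\emph{Shrinking.}
Attach a new pendant vertex $p'_j$ to $p_j$ for each $j$. For $T\subseteq[s]$, let $g_P(T)$ be the least number of edges that separate $\{p'_j:j\in T\}$ from $\{p'_j:j\notin T\}$. If $P$ is viable, then $P\oplus Q$ is $\ell$-connected if and only if
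\[d_Q(A)+g_P(\{j:q_j\in A\})\geq\ell\qquad\text{for all }\emptyset\neq A\subsetneq V(Q).\]
Indeed, every cut that does not split $V(Q)$ has a side inside $V(P)$.

As long as some edge of $P$ can be contracted without changing $g_P$, contract it and delete the loops. Each test takes $2^s$ minimum cut computations. The result $P^*$ is viable if $P$ is. Apply Proposition~\ref{prop:kw} to the line graph of $P^*$ with its pendant edges, taking these edges as $S$. We obtain a set of $\Oh(s^3)$ edges that contains a minimum cut for every $T$. Any edge outside this set could be contracted, so $P^*$ has at most $c_0s^3$ edges for an absolute constant $c_0$. For viable $P$ and $Q$, the criterion above, used once on each side, shows that $P\oplus Q$ is $\ell$-connected if and only if $J=P^*\oplus Q^*$ is.

\smallskip\emph{A determinant.}
Replace each edge of $J$ by two opposite arcs. Give the arcs distinct numbers, using three fixed ranges of lengths $2s$, $2c_0s^3$ and $2c_0s^3$ for the crossing arcs, the arcs of $P^*$ and the arcs of $Q^*$. The arc with number $a$ gets a vector $\mathbf x_a$ of $\ell$ variables and the vector $\mathbf y_a=(1,a,\ldots,a^{\ell-1})$. There are $m=\ell(2s+4c_0s^3)$ variables. Fix $r\in V(Q^*)$. Let $\mathbf e_v$, for $v\in V(J)\setminus\{r\}$, be unit vectors, let $\mathbf e_r=0$, and put
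\[\mathbf L=\sum_{a=(u,v)}\big((\mathbf e_v-\mathbf e_u)\otimes\mathbf x_a\big)\,(\mathbf e_v\otimes\mathbf y_a)^{\mathsf T}.\]
We claim that $\det\mathbf L\not\equiv0$ if and only if $J$ is $\ell$-connected.

Suppose that $r\notin A\neq\emptyset$ and $d_J(A)<\ell$. The $\ell|A|$ columns indexed by $A$ are spanned by the vectors $(\mathbf e_v-\mathbf e_u)\otimes\mathbf x_a$ with $v\in A$. Those with $u\in A$ lie in a space of dimension $\ell(|A|-1)$, and there are fewer than $\ell$ others. So $\mathbf L$ is singular.

If $J$ is $\ell$-connected, take $\ell$ arborescences from Proposition~\ref{prop:edm}. Set $\mathbf x_a$ to the $i$-th unit vector on the $i$-th arborescence, and to $0$ on unused arcs. Then $\mathbf L$ is the product of two square matrices. Up to the order of rows and columns, the first is a direct sum of reduced incidence matrices of spanning trees. The second is a direct sum of Vandermonde matrices, one for the $\ell$ used arcs entering each $v\neq r$. Both are nonsingular, which proves the claim.

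Each variable has a coefficient matrix of rank at most one. Hence $J$ is $\ell$-connected if and only if $\det\mathbf L$ is nonzero at some point of $\mathcal H_m$.

\smallskip\emph{Separating the two sides.}
Fix a point of $\mathcal H_m$. Write $\mathbf L=\operatorname{diag}(\mathbf M_P,\mathbf M_Q)+\mathbf X\mathbf Y^{\mathsf T}$, where the last term collects the $2s$ crossing arcs. Split the rows of $\mathbf X$ and $\mathbf Y$ between the two sides. Then
\[\det\mathbf L=\det\begin{pmatrix}\mathbf M_P&0&-\mathbf X_P\\0&\mathbf M_Q&-\mathbf X_Q\\ \mathbf Y_P^{\mathsf T}&\mathbf Y_Q^{\mathsf T}&\mathbf I\end{pmatrix}.\]
The matrices with subscript $P$ do not depend on $Q$, and vice versa. Expanding along the diagonal of $\mathbf I$ gives a sum over all sets of crossing arcs, in which the border is restricted to the set and the corner is zero. In each term, use multilinearity to split every border row and column into its $P$-part and its $Q$-part. Each resulting matrix becomes block diagonal after a permutation that does not move the rows and columns of $\mathbf M_P$. Therefore
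\begin{equation}\label{eq:bilinear}
\det\mathbf L=\sum_{\substack{S,S'\subseteq[2s]\\|S|=|S'|}}
\det\begin{pmatrix}\mathbf M_P&-\mathbf X_{P,S}\\(\mathbf Y_{P,S'})^{\mathsf T}&0\end{pmatrix}\cdot v_{S,S'},
\end{equation}
where $S$ and $S'$ select columns and the numbers $v_{S,S'}$ do not depend on $P$.

Let $\mathbf u_\ell(P)$ list the determinants on the right of~\eqref{eq:bilinear}, for all $S,S'$ and all points of $\mathcal H_m$. As $m=\Oh(s^4)$, the dimension and the bit lengths are $2^{\Oh(s)}$. If $P\oplus Q$ is $\ell$-connected, choose a point at which $\det\mathbf L\neq0$. Let $\mathbf v$ consist of the numbers $v_{S,S'}$ at this point and of zeros elsewhere. Then $\langle\mathbf u_\ell(P),\mathbf v\rangle\neq0$. If $\langle\mathbf u_\ell(P'),\mathbf v\rangle\neq0$, then $P'$ is viable and the determinant for $P'^*\oplus Q^*$ is nonzero, so $P'\oplus Q$ is $\ell$-connected.
\end{proof}

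\paragraph{Representative families.}
Let $W\subseteq V$. A \emph{$W$-variant} of a solution $(F,C_1,\ldots,C_t)$ is a solution $(F',C'_1,\ldots,C'_t)$ with $F'\setminus E(W)=F\setminus E(W)$ and $C'_i\setminus W=C_i\setminus W$ for all $i$. A family $\cA$ of subsets of $E(W)$ \emph{represents} $W$ if every solution has a $W$-variant with $F'\cap E(W)\in\cA$.

\begin{lemma}\label{lem:reduce}
Let $d(W)\leq3K$ and let $\cA$ represent $W$. In time $2^{\Oh(k)}\cdot(|\cA|+n)^{\Oh(1)}$ one can compute a subfamily of size $2^{\Oh(k)}$ that represents $W$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:part} to the ends of $\delta(W)$ in $W$. A \emph{state} consists of
\begin{itemize}
\item a set $D\subseteq\delta(W)$, with a partition into \emph{classes} that is induced by a listed partition;
\item an integer $\ell(\kappa)\in[|\kappa|]$ for each class $\kappa$;
\item a set $I\subseteq[t]$ and an integer $0\leq c\leq k$.
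\end{itemize}
Since $\prod_\kappa|\kappa|\leq2^{3K}$ and $t\leq h$, there are $2^{\Oh(k)}$ states.

A set $F_1\in\cA$ \emph{fits} the state if three conditions hold. First, $|F_1|=c$. Second, no component of $G[W]-F_1$ is incident with two classes. Third, the components incident with no edge of $D$ can be matched bijectively to $I$ so that each satisfies its demand. This is testable in polynomial time. For a fitting set, let $P_\kappa(F_1)$ be the union of the components incident with $\kappa$, with the ends of $\kappa$ as its boundary, in a fixed order. Associate with $F_1$ the vector $\bigotimes_\kappa\mathbf u_{\ell(\kappa)}(P_\kappa(F_1))$, of dimension $2^{\Oh(k)}$. For each state, keep fitting sets whose vectors form a basis of the span of these vectors.

Consider a solution with $F_1=F\cap E(W)\in\cA$. It defines a state that $F_1$ fits. Take $D=\delta(W)\setminus F$, $I=\{i:C_i\subseteq W\}$ and $c=|F_1|$. The classes are the nonempty sets $\kappa=D\cap E(C_i)$, with $\ell(\kappa)=\ell_i$. Note that $\ell_i\leq|\kappa|$, because $\kappa$ is a cut of the $i$-th component of $G-F$.

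This component has the form $P_\kappa(F_1)\oplus Q_\kappa$, and Lemma~\ref{lem:vector} provides a vector $\mathbf v_\kappa$. The vector of $F_1$ is not orthogonal to $\bigotimes_\kappa\mathbf v_\kappa$, so the same holds for some kept set $F_1'$. Then every $P_\kappa(F_1')\oplus Q_\kappa$ is $\ell(\kappa)$-connected. The components of $G-((F\setminus F_1)\cup F_1')$ are these graphs, the components matched to $I$, and the old components disjoint from $W$. By Observation~\ref{obs:list} they form a $W$-variant.
\end{proof}

We write $\cR(W)$ for a family produced by Lemma~\ref{lem:reduce}. Its size is $2^{\Oh(k)}$ with an absolute constant in the exponent. If $|W|\leq1$, then $\cR(W)=\{\emptyset\}$.

\begin{lemma}\label{lem:merge}
Given disjoint sets $Y_1,\ldots,Y_q$ with $\sum_jd(Y_j)\leq3K$ and the families $\cR(Y_j)$, one can compute $\cR(Y_1\cup\dots\cup Y_q)$ in time $\se$.
\end{lemma}

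\begin{proof}
It suffices to merge two sets at a time. The sets $F_1\cup F_2\cup F_{12}$ with $F_1\in\cR(Y_1)$, $F_2\in\cR(Y_2)$ and $F_{12}\subseteq E(Y_1,Y_2)$ represent $Y_1\cup Y_2$: take a $Y_1$-variant and then a $Y_2$-variant. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

\paragraph{Counting closed sets.}
Let $f$ be a border function on $\Omega$. Let $\Gamma$ be a graph on $\Omega$ in which all pairs adjacent in $G$ are adjacent. The \emph{blocks} of $Z\subseteq\Omega$ are the vertex sets of the components of $\Gamma[Z]$. Each block is a union of components of $Z$. So $f$ is additive over blocks, and the blocks of a closed set are closed.

Let $\cB$ be a family of nonempty closed sets $B$ that are connected in $\Gamma$ and have $f(B)\leq K$. A closed set $Z$ is \emph{admissible} if $f(Z)\leq K$ and all its blocks belong to $\cB$.

\begin{lemma}\label{lem:count}
Suppose that $\cl(\bigcup\cS)$ is admissible for every $\cS\subseteq\cB$ with $\sum_{B\in\cS}f(B)\leq K$. Given $\cB$, the values $f(B)$, and weights $\omega(B)$ in a commutative ring, one can compute
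\[\sum_{Z\text{ admissible}}\ \prod_{B\text{ block of }Z}\omega(B)\]
with $(|\cB|+K)^{\Oh(1)}$ ring operations and inclusion tests.
\end{lemma}

\begin{proof}
Work with polynomials in $x$ modulo $x^{K+1}$. Write $[p]_{<j}$ for the part of $p$ of degree less than $j$. In order of inclusion, define for $B\in\cB$
\begin{equation}\label{eq:invert}
\Pi_B=\prod_{B'\in\cB,\ B'\subsetneq B}(1+u_{B'}),\qquad
1+u_B=\frac{[\Pi_B]_{<f(B)}+x^{f(B)}\omega(B)}{\Pi_B}.
\end{equation}
Inductively, $\Pi_B$ has constant term $1$ and so is invertible, and $x^{f(B)}$ divides $u_B$.

For a closed set $Z$, let $g(Z)$ be the sum of $\prod_{B\in\cS}u_B$ over all $\cS\subseteq\cB$ with $\cl(\bigcup\cS)=Z$. Since $f(\cl(\bigcup\cS))\leq\sum_{B\in\cS}f(B)$, the polynomial $g(Z)$ is divisible by $x^{f(Z)}$. By the hypothesis, it is zero unless $Z$ is admissible.

We show that $g(Z)=\prod_jg(B_j)$, where $B_1,\ldots,B_q$ are the blocks of $Z$. Let $\cS\subseteq\cB$ consist of subsets of $Z$. Each member lies in a single block, so $\cS$ splits into families $\cS_1,\ldots,\cS_q$. Put $Z_j=\cl(\bigcup\cS_j)\subseteq B_j$. If $Z_j=B_j$ for all $j$, then $\cl(\bigcup\cS)=Z$. Conversely, if $\cl(\bigcup\cS)=Z$, then
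\[\sum_jf(B_j)=f(Z)\leq f\Big(\bigcup_jZ_j\Big)=\sum_jf(Z_j).\]
As $Z_j$ is closed, $f(Z_j)<f(B_j)$ unless $Z_j=B_j$. So $Z_j=B_j$ for all $j$, and the product formula follows.

Next we prove $g(B)=x^{f(B)}\omega(B)$ for $B\in\cB$, by induction on inclusion. Let $\Sigma$ be the sum of $g(Z)$ over the closed sets $Z\subsetneq B$. By induction and the product formula, each nonzero term of $\Sigma$ is a monomial of degree $f(Z)$. Moreover $f(Z)<f(B)$, because $Z$ is closed. The difference $\Pi_B-\Sigma$ collects families with closure $B$, so it is divisible by $x^{f(B)}$. Hence $\Sigma=[\Pi_B]_{<f(B)}$. Finally, $\Sigma+g(B)=\Pi_B(1+u_B)$, and~\eqref{eq:invert} gives the assertion.

Thus $\prod_{B\in\cB}(1+u_B)=\sum_Zg(Z)$ is the sum of $x^{f(Z)}\prod_B\omega(B)$ over the admissible sets $Z$. We add up its coefficients.
\end{proof}

\paragraph{Splitting a set.}
Let $W\subseteq V$ have $|W|\geq2$ and $d(W)\leq K$. We call $W$ \emph{splittable} if it is the disjoint union of two nonempty sets $W_1,W_2$ with $d(W_1),d(W_2)\leq K$, and \emph{solid} otherwise. To find such a split, guess the side of every edge of $\delta(W)$ and one vertex on each side, and compute a minimum cut of $G[W]$. This takes time $\se$.

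The next lemma uses local improvement, in the spirit of the constructions of unbreakable decompositions in~\cite{CKLPPSW21,Kum26,AKW26}.

\begin{lemma}\label{lem:decomp}
Let $W\neq V$, $|W|\geq2$ and $d(W)\leq K$. In time $\se$ one can find a partition of $W$ into at least two nonempty sets $W_j$ with $d(W_j)\leq K$ such that
\[\sum_jd(Z\cap W_j)\leq3K\qquad\text{for all }Z\in\cC(W)\setminus\{W\}.\]
If $W$ is splittable, the partition has two parts.
\end{lemma}

\begin{proof}
If $W$ is splittable, any split works, since $Z\cap W_j$ is closed in $W_j$ and so $d(Z\cap W_j)\leq K$.

Otherwise start with the partition into singletons. Suppose that some $Z\in\cC(W)\setminus\{W\}$ has $\sum_jd(Z\cap W_j)>3d(Z)$. Put
\[\alpha_j=e(Z\cap W_j,W_j\setminus Z),\qquad\beta_j=e(Z\cap W_j,V\setminus W_j).\]
Then $d(Z\cap W_j)=\alpha_j+\beta_j$ and $\sum_j\alpha_j\leq d(Z)$, so $\sum_j(\beta_j-\alpha_j)>d(Z)$. Let $J=\{j:\beta_j\geq\alpha_j\}$ and $Z'=\bigcup_{j\in J}(Z\cap W_j)$. We have
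\[d(Z')\leq d(Z)+\sum_{j\notin J}(\beta_j-\alpha_j)\leq d(Z),\qquad d(W_j\setminus Z)=d(W_j)-(\beta_j-\alpha_j).\]
Replace $W_j$ by $W_j\setminus Z$ for $j\in J$, add the part $Z'$, and drop empty parts. All parts remain proper subsets of $W$ with at most $K$ boundary edges. The sum $\sum_jd(W_j)$ changes by $d(Z')-\sum_{j\in J}(\beta_j-\alpha_j)<0$. So the process stops after at most $2|E(G)|$ rounds, and each round is carried out by scanning $\cC(W)$. As $d(Z)\leq K$, the final partition is as required.
\end{proof}

\subsection{High connectivity phase}\label{sec:high}

\begin{lemma}\label{lem:solid}
Let $W\neq V$ be solid. Given $\cR(Z)$ for all $Z\in\cC(W)\setminus\{W\}$, one can compute $\cR(W)$ in time $\se$.
\end{lemma}

\begin{proof}
We construct a family $\cA$ that represents $W$, and then apply Lemma~\ref{lem:reduce}. Let $\oW=V\setminus W$. For $A\subseteq W$ put
\[\iota(A)=e(A,W\setminus A),\qquad b(A)=e(A,\oW),\qquad d^+(A)=2\iota(A)+b(A).\]
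The function $d^+$ is the cut function obtained by doubling $E(W)$. So it is a border function, and $d\leq d^+\leq2d$. Since $2d=d^++b$ and $b$ is monotone, every $d^+$-closed subset of $W$ is $d$-closed. Call $A$ \emph{light} if $b(A)\leq d(W)/2$.

\claim{A}{We have $d(W)>37h$, and $b(A)<\iota(A)$ for every nonempty light set $A$.}

\begin{proof}[Proof of Claim~A]
Let $v\in W$. As $W$ is solid and $d(\{v\})\leq3h$, we have $d(W\setminus\{v\})>K$, so $d(W)>K-3h$. If $A$ is nonempty and light, then $A\neq W$ and $d(A)\leq d(W\setminus A)$. Solidity gives $d(W\setminus A)>K\geq d(W)$, which says $\iota(A)>b(A)$.
\end{proof}

We run the following construction for each $\ell\in[h]$. The number $\ell$ will be the demand of the dominant cluster. Let $X_0$ be the union of all $A\subseteq W$ with $d(A)<\ell$; it is found by minimum cuts. We use three notions.
\begin{itemize}
\item A \emph{cell} is an inclusion-maximal nonempty connected set $M\subseteq W$ with $d(M)<8\ell$. By Lemma~\ref{lem:closed}(i), cells belong to $\cC(W)$. So they can be listed, and each vertex lies in at most $4^{8\ell}$ of them.
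\item A nonempty connected subset of $W$ is \emph{thick} if it is not a proper subset of a cell. Connected supersets of thick sets are thick.
\item Disjoint sets $Y,Y'\subseteq V$ are \emph{near} each other if they are adjacent or some cell meets both $N[Y]$ and $N[Y']$.
\end{itemize}

Let $\Omega\subseteq W\setminus X_0$ and $S\subseteq V$. A set $Y\subseteq\Omega\setminus S$ is an \emph{extension} of $S$ in $\Omega$ if $d(Y)\leq3K$, its components are thick members of $\cC(\Omega)$, and they have an order $Y_1,\ldots,Y_q$ in which each $Y_j$ is near $S\cup Y_1\cup\dots\cup Y_{j-1}$. The empty set is an extension.

\claim{B}{If $d(S)\leq3K$, then $S$ has $2^{\Oh(k)}$ extensions in $\Omega$, and they can be listed in time $\se$.}

\begin{proof}[Proof of Claim~B]
Say that a set $Y'$ is \emph{seen from} a vertex $v$ if $v\in Y'$ or some cell containing $v$ meets $N[Y']$. If $Y'$ is near $T$, then it is seen from a vertex of $N(T)$. This is clear if the sets are adjacent. Otherwise the cell that meets $N[T]$ and $N[Y']$ is connected and not contained in $T$, so it meets $N(T)$.

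A thick set seen from $v$ either contains $v$ or meets $N(M)$ for a cell $M\ni v$. Indeed, if it meets $N[M]$ but not $N(M)$, then it lies in $M$ and so equals $M$. Thus it contains one of at most $1+8\ell\cdot4^{8\ell}\leq2^{20\ell}$ vertices determined by $v$. Every $Y'\in\cC(\Omega)$ has $d(Y')\geq\ell$, since it avoids $X_0$. By Proposition~\ref{prop:imp}, at most $2^{20\ell}4^j\leq2^{22j}$ thick sets $Y'\in\cC(\Omega)$ with $d(Y')=j$ are seen from $v$.

Explore an extension with a queue that initially holds $N(S)$. If an undiscovered component $Y'$ is seen from the first vertex of the queue, record $Y'$ and append $N(Y')$. Otherwise remove that vertex. By the first paragraph, all components are discovered. There are at most $6K$ removals, and recording $Y'$ takes $\Oh(d(Y'))$ bits. So the run is described by $\Oh(K)$ bits, and we try all descriptions.
\end{proof}

\noindent{\bf Anchors.}
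Start with the empty set. While some vertex of $X_0$ is uncovered, add a member of $\cC(W)$ that contains the first such vertex. Do this in all ways for which the values of $d$ sum to at most $K$. This produces at most $8^K$ sets $S_0\supseteq X_0$. For each of them and each extension $Y$ of $S_0\cup\oW$ in $W\setminus S_0$, call $U=S_0\cup Y$ an \emph{anchor} if it is $d^+$-closed and $d^+(U)\leq35k$. There are $2^{\Oh(k)}$ anchors. Since $d(U)<d(W)$, the components of an anchor belong to $\cC(W)\setminus\{W\}$. So Lemma~\ref{lem:merge} gives $\cR(U)$.

\medskip\noindent{\bf Blocks.}
Fix an anchor $U$. On $\Omega=W\setminus U$ define
\[f(A)=d^+(A\cup U)-d^+(U)=d^+(A)-4e(A,U).\]
This is a border function because $U$ is $d^+$-closed. A set $A$ is $f$-closed exactly when $A\cup U$ is $d^+$-closed. Let $\Gamma$ join distinct $u,v\in\Omega$ when $\{u\}$ is near $\{v\}$. Distinct blocks of a set are then not near each other.

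Let $\cB$ consist of all nonempty $f$-closed sets $B$ that are connected in $\Gamma$, have $f(B)\leq K$, and have only thick components. The hypothesis of Lemma~\ref{lem:count} holds: by Lemma~\ref{lem:closed}(i), every component of $\cl(\bigcup\cS)$ contains a thick set and so is thick.

Each $B\in\cB$ has $d(B)\leq f(B)+2d^+(U)\leq3K$. As $B\cup U$ is $d$-closed in $W$, the components of $B$ belong to $\cC(\Omega)$ by Lemma~\ref{lem:closed}. Hence $B$ is the union of one of its components and an extension of that component. By Claim~B we can list $\cB$ in time $\se$.

Call $B\in\cB$ \emph{remote} if it is not near $T_0=U\cup\oW$. In that case $d(B)\leq f(B)\leq K$. Also, the components of $B$ are components of $B\cup U$ and differ from $W$. So Lemma~\ref{lem:merge} gives $\cR(B)$.

\medskip\noindent{\bf Records and selections.}
Let $B$ be remote, $I\subseteq[t]$ and $0\leq c\leq k$. An \emph{$(I,c)$-record} of $B$ is a set $F_B\subseteq E(B)\cup\delta(B)$ of size $c$ with $F_B\cap E(B)\in\cR(B)$ such that
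\begin{itemize}
\item[(R1)] the components of $G-F_B$ contained in $B$ can be matched bijectively to $I$ so that each satisfies its demand;
\item[(R2)] every $A\subseteq W$ that avoids these components and meets $N[B]$ has $d_{G-F_B}(A)\geq\ell$.
\end{itemize}
There are $2^{\Oh(k)}$ candidates, and each is tested by matchings and minimum cuts.

An \emph{$(I,c)$-selection} is an admissible set whose blocks $B_1,\ldots,B_p$ are remote, together with pairs $(I_j,c_j)$ such that $B_j$ has an $(I_j,c_j)$-record, the sets $I_j$ are disjoint with union $I$, and $\sum_jc_j=c$.

To count selections, use the ring $\mathbb Z[y_1,\ldots,y_t,z]/(y_1^2,\ldots,y_t^2,z^{k+1})$ and write $y^I=\prod_{i\in I}y_i$. For remote $B$, let $\omega(B)$ be the sum of $y^Iz^c$ over the pairs $(I,c)$ for which $B$ has a record. For other $B\in\cB$, let $\omega(B)=0$. The coefficient of $y^Iz^c$ in the sum of Lemma~\ref{lem:count} is the number of $(I,c)$-selections. This number is at most $2^{|V|}(2^th)^K$. We compute modulo a larger integer, so each ring operation takes time $\se$.

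If the coefficient is positive, we find a selection by deleting monomials from the weights one at a time, as long as the coefficient stays positive. The remaining monomials form a selection. Let $F_1,\ldots,F_p$ be corresponding records. We put into $\cA$ all sets
\[F_U\cup F_U'\cup F_1\cup\dots\cup F_p\qquad\text{with }F_U\in\cR(U)\text{ and }F'_U\subseteq E(U,W\setminus U).\]
Doing this for all $\ell$, $U$, $I$ and $c$ takes time $\se$. It remains to prove that $\cA$ represents $W$.

\claim{C}{Every solution has a $W$-variant $(F,C_1,\ldots,C_t)$ with the following property. There are an index $i_0$ and, for $\ell=\ell_{i_0}$, an anchor $U$ and an admissible set $Z'$ with remote blocks such that, for $Z=U\cup Z'$,
\begin{itemize}
\item[(a)] $W\setminus Z\subseteq C_{i_0}$, $C_{i_0}\not\subseteq W$, and $F\cap E(W\setminus Z)=\emptyset$;
\item[(b)] $W\setminus Z$ is not light;
\item[(c)] $F\cap E(U)\in\cR(U)$, and $F\cap E(B)\in\cR(B)$ for every block $B$ of $Z'$.
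\end{itemize}}

\begin{proof}[Proof of Claim~C]
Take any solution. If all components of $G[W]-F$ were light, summing Claim~A over them would give $d(W)\leq2k$. So some component, with vertex set $C$, is not light. Let $C\subseteq C_{i_0}$ and $\ell=\ell_{i_0}$. Since $b(C)>k$, we have $C_{i_0}\not\subseteq W$. It follows that $C_{i_0}$ avoids every $A\subseteq W$ with $d(A)<\ell$, and hence avoids $X_0$. Removing $E(C)$ from $F$ gives a $W$-variant, so assume $F\cap E(C)=\emptyset$.

The set $X=W\setminus C$ is light, contains $X_0$, and has $\iota(X)\leq k$. By Claim~A, $d(X)\leq2k$ and $d^+(X)\leq3k$. For each component $X'$ of $X$ that has $d(X')\geq\ell$ and lies in a cell, choose one such cell. At most $2k/\ell$ cells are chosen, each with $d^+<16\ell$. Let $Z$ be the $d^+$-closure of the union of $X$ and these cells. Then
\[d(Z)\leq d^+(Z)\leq3k+32k=35k<d(W).\]
In particular $Z\neq W$. If $W\setminus Z$ were light, Claim~A would give $d(Z)=\iota(Z)+b(Z)>d(W)$. So (b) holds, and (a) holds because $W\setminus Z\subseteq C$.

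Every component $Y$ of $Z$ that avoids $X_0$ is thick. To see this, note that $Y$ contains a component $X'$ of $X$, and $d(X')\geq\ell$. If $Y$ were a proper subset of a cell, then a cell would have been chosen for $X'$. That cell would lie in $Y$, contradicting its maximality.

Let $S_0$ be the union of the components of $Z$ that meet $X_0$. Start with $U=S_0$, and add to $U$ further components of $Z$ that are near $U\cup\oW$ until none is left. By Lemma~\ref{lem:closed}, $U$ is an anchor. The set $Z'=Z\setminus U$ is $f$-closed, has $f(Z')\leq K$, has thick components, and is not near $U\cup\oW$. So it is admissible with remote blocks.

Finally, pass to a suitable $U$-variant, and then to a suitable $B$-variant for each block $B$ of $Z'$ in turn. This gives (c) and preserves (a).
\end{proof}

Fix a solution as in Claim~C. Let $F^*$ be the set of edges of $F$ incident with $T_0=U\cup\oW$. For a block $B$ of $Z'$, let $F_B$ be the set of edges of $F$ incident with $B$. By (a) and remoteness, these sets partition $F$.

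Since $N(B)\subseteq W\setminus Z\subseteq C_{i_0}$, every other cluster that meets $B$ lies in $B$. These clusters are exactly the components of $G-F_B$ contained in $B$. A set $A$ as in (R2) contains a vertex of $C_{i_0}$ but not all of $C_{i_0}$, so $d_{G-F_B}(A)\geq d_{G-F}(A)\geq\ell$. Thus $F_B$ is a record. Hence an $(I,c)$-selection exists for
\[I=\{i:C_i\subseteq Z'\}\qquad\text{and}\qquad c=|F\setminus F^*|.\]
Let $B_1,\ldots,B_p$ and $F_1,\ldots,F_p$ be the blocks and records that the algorithm found for this pair. Put $F'=F^*\cup F_1\cup\dots\cup F_p$. Then $|F'|=|F|$, $F'\setminus E(W)=F\setminus E(W)$, and $F'\cap E(W)\in\cA$.

No two of the sets $T_0,B_1,\ldots,B_p$ are near each other. In particular, $F'$ agrees with $F$ on the edges incident with $T_0$, and with $F_j$ on the edges incident with $B_j$. The clusters $C_i$ with $i\notin I\cup\{i_0\}$ lie in $T_0$, so their components are unchanged in $G-F'$. By (R1), the records supply components of $G-F'$ for the demands in $I$. Let $C'$ be the set of all remaining vertices. No edge of $G-F'$ leaves $C'$, and $C'\setminus W=C_{i_0}\setminus W\neq\emptyset$. By Observation~\ref{obs:list}, the next claim shows that $F'$ gives a $W$-variant.

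\claim{D}{The graph $(G-F')[C']$ is $\ell$-connected.}

\begin{proof}[Proof of Claim~D]
Suppose that it has a cut with fewer than $\ell$ edges. One side of the cut meets $W$ in a light set. Choose an inclusion-minimal nonempty $A\subseteq C'$ such that $d_{G-F'}(A)<\ell$ and $A\cap W$ is light. Then $A$ is connected.

Let $\widehat Z=U\cup B_1\cup\dots\cup B_p$ and $A_1=(A\cap W)\setminus\widehat Z$, and put
\[\alpha=e\big(A_1,W\setminus(A_1\cup\widehat Z)\big),\qquad\beta=e(A_1,\widehat Z).\]
No edge of $F'$ lies inside $W\setminus\widehat Z$, so $\alpha<\ell$. As $A_1$ is light, Claim~A gives $b(A_1)\leq\alpha+\beta$. As $\widehat Z$ is $d^+$-closed,
\[0\leq d^+(\widehat Z\cup A_1)-d^+(\widehat Z)=2\alpha+b(A_1)-2\beta\leq3\alpha-\beta.\]
Consequently $d(A_1)=\alpha+\beta+b(A_1)\leq8\alpha<8\ell$. So every component of $A_1$ lies in a cell, and is therefore adjacent to at most one of $T_0,B_1,\ldots,B_p$. These sets are pairwise nonadjacent, they cover $A\setminus A_1$, and $A$ is connected. It follows that $A$ meets at most one of $N[T_0],N[B_1],\ldots,N[B_p]$.

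Suppose that $A$ meets $N[B_j]$. Then $A\subseteq W$, and all edges of $F'$ incident with $A$ belong to $F_j$. So $d_{G-F_j}(A)<\ell$, contradicting (R2).

Otherwise all edges of $F'$ incident with $A$ belong to $F^*$, and so $d_{G-F}(A)\leq d_{G-F^*}(A)<\ell$. By (a) and (b), and since $A\cap W$ is light, $A$ does not contain $C_{i_0}$. As the component of $G-F$ on $C_{i_0}$ is $\ell$-connected, $A$ is disjoint from $C_{i_0}$. Hence $A\subseteq\bigcup_{i\in I}C_i\subseteq Z'$. No edge of $F^*$ is incident with $Z'$, so $d(A)<\ell$. But then $A\subseteq X_0\subseteq U$, while $U\cap Z'=\emptyset$.
\end{proof}

Thus $\cA$ represents $W$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:connect}}\label{sec:proof}

\begin{proof}
We build a rooted tree of subsets of $V$. The root is $V$, with children $\{v\}$ and $V\setminus\{v\}$ for an arbitrary vertex $v$. The children of any other node $W$ with $|W|\geq2$ are the parts given by Lemma~\ref{lem:decomp}. There are fewer than $2|V|$ nodes, and each has $d(W)\leq K$.

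Working from the leaves upwards, we compute $\cR(Z)$ for every node $W\neq V$ and every $Z\in\cC(W)\cup\{W\}$. The leaves are singletons and are trivial. Let $W$ have children $W_j$.

First let $Z\in\cC(W)\setminus\{W\}$. By Lemma~\ref{lem:closed}, the components of $Z\cap W_j$ belong to $\cC(W_j)$, so their families are known. By Lemma~\ref{lem:decomp}, their values of $d$, summed over all $j$, total at most $3K$. Lemma~\ref{lem:merge} gives $\cR(Z)$. Then we obtain $\cR(W)$ from Lemma~\ref{lem:merge} if $W$ is splittable, and from Lemma~\ref{lem:solid} if it is solid.

A last application of Lemma~\ref{lem:merge} gives $\cR(V)$. A solution exists if and only if some member of $\cR(V)$ is the edge set of a solution, which we test directly. By Lemma~\ref{lem:split}, this decides the instance. We compute $\se$ families, each in time $\se$.
\end{proof}

\section{The algorithm for \CGWC}\label{sec:general}

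For disconnected graphs $t$ is no longer bounded in terms of $k$. We remove all but $2k$ demands greedily, using the exchange argument behind the reduction rule in~\cite[Section~4]{GT18}.

\begin{theorem}\label{thm:general}
\CGWC{} can be solved deterministically in time $\se$.
\end{theorem}

\begin{proof}
Let $G_1,\ldots,G_s$ be the components of the input graph, and call $\lambda^w(G_j)$ the \emph{value} of $G_j$. We may assume that only edges between clusters are deleted. Splitting a component costs at least its value. So the multiset $M$ of the values of the split components has sum at most $k$. We try all such submultisets $M$ of the values; there are at most $2^k$.

The choice of $M$ determines the multiset of values of the unsplit components. For each of these values $a$ in turn, remove from $\Lambda$ the largest remaining demand $\lambda^*\leq a$, and reject $M$ if there is none. This is safe. If the component in question serves a demand $\lambda'\leq\lambda^*$, it can exchange demands with the cluster that serves $\lambda^*$. Let $\Lambda'$ be the remaining demands. The split components yield at most $|M|+k\leq2k$ clusters, so we reject $M$ if $|\Lambda'|>2k$.

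It remains to choose distinct components whose values form $M$ and to divide $\Lambda'$ and the budget among them, so that each receives a yes-instance. We process $G_1,\ldots,G_s$ in order. We store the reachable triples consisting of a submultiset of $M$, a set of positions of $\Lambda'$, and a budget at most $k$. There are $2^{\Oh(k)}$ triples. A component is either skipped, or it uses one copy of its value, a nonempty set of unused positions, and some budget. Theorem~\ref{thm:connect} tests whether this step is feasible. We accept if all of $M$ and $\Lambda'$ can be used. In that case the skipped components have exactly the values that served the removed demands, so the answer is correct.
\end{proof}

Setting all demands to one gives the following.

\begin{corollary}\label{cor:cut}
\textsc{$t$-Cut} can be solved deterministically in time $\se$, where $k$ is the weight of the cut and $t$ is part of the input.
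\end{corollary}

\begin{theorem}\label{thm:lower}
A 3-CNF formula with $s$ variables and clauses in total can be transformed in polynomial time into an equivalent instance of \CGC{} on a connected simple graph with $k=\Oh(s)$. Hence a $2^{o(k)}\cdot n^{\Oh(1)}$-time algorithm for \CGC{} would solve \textsc{3-SAT} in time $2^{o(s)}$, which would refute ETH~\cite{IPZ01}.
\end{theorem}

\begin{proof}
The textbook reduction, with an edge for each variable and a triangle for each clause, gives an instance $(H,p)$ of \textsc{Independent Set} with $\Oh(s)$ vertices and edges. Let $k=|V(H)|+2|E(H)|$. Create a clique $Q_v$ on $k+3$ vertices for each $v\in V(H)$. Create cliques $Q_0$ and $Q_e$, for $e\in E(H)$, on $k+2$ vertices each. Join each $Q_v$ by one edge to $Q_0$ and by one edge to each $Q_e$ with $v\in e$. Exactly $k$ edges run between cliques. Let $\Lambda$ consist of one demand $1$ and $p$ demands $k+2$.

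Deleting $k$ edges does not separate a clique. A $(k+2)$-connected cluster cannot contain two cliques, and it cannot be $Q_0$ or some $Q_e$. So a solution cuts off exactly $p$ cliques $Q_v$, and every such choice is within the budget. The rest of the graph is connected if and only if no edge of $H$ has both ends chosen.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that \CGWC{} can be solved in deterministic single-exponential time, and that a subexponential algorithm would carry over to \textsc{3-SAT}. The constant in our exponent is large, and we have not tried to optimize it or the polynomial factor. It would be interesting to obtain a small base, or a near-linear dependence on the size of the graph. Our reduction uses demands larger than $k$, so it gives no lower bound for constant demands. Finally, the variant with vertex connectivities, proposed in~\cite{GT18}, is not covered by our arguments: both Lemma~\ref{lem:vector} and the analysis of the dominant cluster rely on edge cuts.

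\end{document}
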